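# Lossless Convex Synthesis of Control Barrier Functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Synthesizing a Control Barrier Function (CBF) for a nonlinear system with input constraints is usually posed as a nonconvex problem, because the barrier must be found together with a control policy. This paper shows that the nonconvexity can be removed with no loss in the limit. For continuous-time polynomial systems, we give one inequality, linear in a polynomial $H(x,u)$, such that $\max_u H(x,u)$ is a CBF for every solution. Under the Lie algebra rank condition, a compact set can be certified in this way if and only if it can be kept safe with a margin. The resulting semidefinite programs need no initial barrier, backup set or policy. They produce controlled invariant sets that converge in volume to the set of all states that are safe with a margin. If the linearizations are controllable, this limit has the volume of the maximal controlled invariant set at all but countably many constraint levels. The same inequality gives convergent inner approximations of the controlled region of attraction of every polynomial system. Its discrete-time counterpart directly yields polynomial discrete-time CBFs.

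## I. Introduction

A system is safe if its state can be kept in a prescribed set by admissible inputs. A Control Barrier Function (CBF) certifies this property and supplies a filter that enforces it [1], [2]. Ideally, its zero-superlevel set should be close to the maximal controlled invariant set.

The CBF condition requires that a suitable input *exists* at each state, and this quantifier makes the set of CBFs nonconvex. Existing synthesis methods for nonlinear systems therefore use local search, global nonconvex optimization, or conservative restrictions. This paper asks whether convex synthesis without such conservatism is possible, and answers affirmatively for accessible systems.

### A. Related Work

*1) Continuous-Time Systems*

*SOS programming:* Sum-of-Squares (SOS) conditions for CBFs are bilinear and are commonly treated by alternation [1], [3]. Alternation needs an initial guess and need not approach the maximal set. Backup methods, including the recent SOS approach [4], enlarge an invariant set that must already be known.

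*Moment-SOS hierarchies:* Korda, Henrion and Jones [5] obtain convex approximations that converge to the maximal controlled invariant set. These are outer approximations, so they do not certify safety. Inner approximations are available for systems without inputs [6], and for regions of attraction once a controller has been fixed [7].

*Grid methods:* Discretization schemes [8] converge, but they do not provide a convex description of barrier functions.

*2) Discrete-Time Systems*

*Direct synthesis:* Shakhesi, Heemels and Katriniok [9] compute a discrete-time CBF (DTCBF) that is globally optimal, up to a tolerance, within a chosen parameterization. They solve a nonconvex bilevel problem by branch and bound. Their SOS method [10] uses alternation. Convex designs are known for linear systems with linear feedback [11].

*Averaging over inputs:* The closest work replaces the maximum over inputs by an average. Wu et al. [12] use this to obtain convex reach-avoid conditions, and Xue [13] proves that such conditions are also necessary. For invariance, [14] uses an averaged barrier inequality with iteratively updated weights and obtains statistical guarantees. We take the idea of averaging from these papers.

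Two obstacles separate these results from ours. In continuous time, averaging $\nabla h\cdot f(x,u)$ over $u$ leaves only the mean vector field, so all control authority is lost. Moreover, invariance requires multiplying the average by a gain larger than one. This amplifies the negative values that a polynomial barrier must take, and a solution may fail to exist at any degree (Section VI-C). Reach-avoid conditions use a gain below one and do not have this difficulty.

*3) Related Tools*

Our state-input inequality resembles the Lyapunov–Metzler inequalities [15] and the generator of a randomly switched flow [16]. Compactness of transition operators under bounded noise appears in [17]. Eigenfunctions of killed Markov operators are used for safety assessment in [18].

### B. Main Contributions

To our knowledge, no convex hierarchy was previously known to produce CBFs whose superlevel sets converge from inside for nonlinear input-constrained systems. We contribute the following.

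(i) Regarding continuous-time systems (Section III):

- We give a linear inequality, every solution of which yields a CBF (Theorem 1).
- For every polynomial system and every gain, we determine whether the associated semidefinite programs (SDPs) become feasible and what they converge to (Theorem 2).
- Our main result is that, for accessible systems, they recover all states that are safe with a margin (Theorem 3).
- Without assuming accessibility, we obtain convergent inner approximations of the controlled region of attraction (Theorem 4).

(ii) Regarding discrete-time systems (Section IV), we give SDPs with the same convergence properties. Each feasible point is itself a polynomial DTCBF (Theorem 5).

(iii) We relate the limit to the maximal controlled invariant set (Section V), and check the assumptions for the polynomial case study of [9] (Section VI).

The results are asymptotic in the polynomial degree. We prove no degree bounds and report no numerical experiments.

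### C. Notation and Definitions

We write $\operatorname{vol}$ for Lebesgue measure and $g_+:=\max(g,0)$. The space $C(Z)$ of continuous functions on a compact set $Z$ has the maximum norm.

Consider a compact set $Y=\{y\mid v_j(y)\ge0,\ j=1,\dots,k\}$, with polynomial $v_j$, inside a ball $|y|\le r$. We denote by $Q_d(Y)$ the set of polynomials
$$\sigma_0+\sum_{j=1}^k\sigma_jv_j+\sigma_{k+1}\,(r^2-|y|^2),$$
where all $\sigma_j$ are SOS and all terms have degree at most $2d$. Membership in $Q_d(Y)$ is an SDP constraint and implies nonnegativity on $Y$. We use two known results.

**Proposition 1 (Putinar [19]).** A polynomial that is strictly positive on $Y$ belongs to $Q_d(Y)$ for all large $d$.

**Proposition 2 (Lasserre and Netzer [20]).** Let $\Theta_r(x):=1+\sum_{j=1}^n(x_j/\ell)^{2r}$. If a polynomial $p$ is nonnegative on $[-\ell,\ell]^n$ and $\theta>0$, then $p+\theta\Theta_r$ is SOS for all large $r$.

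## II. Background on Control Barrier Functions

We consider the systems
$$\dot x=f(x,u) \tag{1}$$
and
$$x^+=f(x,u), \tag{2}$$
with $x\in\mathbb R^n$ and $u\in\mathbb U\subset\mathbb R^m$. The safe set and its strict version are
$$\mathcal S:=\{x\mid s_i(x)\ge0\ \text{for all } i\},\qquad \mathcal S_+:=\{x\mid s_i(x)>0\ \text{for all } i\},$$
for finitely many functions $s_i$. The *maximal controlled invariant set* $\mathcal M$ consists of the states from which some input with values in $\mathbb U$ keeps the trajectory in $\mathcal S$ forever. In continuous time, measurable inputs are allowed.

**Definition 1 (CBF, cf. [1], [21]).** Let $b:\mathcal S\to\mathbb R$ be Lipschitz, with $\mathcal C:=\{x\in\mathcal S\mid b(x)\ge0\}\subset\mathcal S_+$. It is a *CBF with gain* $\kappa>0$ for (1) if each $x\in\mathcal C$ admits a $u\in\mathbb U$ with
$$\liminf_{t\downarrow0}\frac{b(x+tf(x,u))-b(x)}{t}>-\kappa b(x).$$

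**Definition 2 (DTCBF [2], [9]).** Let $\gamma$ be of class $\mathcal K_\infty$ with $\gamma(r)\le r$, and let $h:\mathbb R^n\to\mathbb R$. The pair $(h,\gamma)$ is a *DTCBF* for (2) if each $x$ with $h(x)\ge0$ admits a $u\in\mathbb U$ with $h(f(x,u))\ge h(x)-\gamma(h(x))$.

We say that $x$ can be *steered into* a set if some input with values in $\mathbb U$ brings the state into that set at a positive time, with the whole trajectory segment in $\mathcal S_+$. In continuous time, this input is required to be piecewise constant. The next definition formalizes safety with a margin, using a variant of the recurrent sets of [22].

**Definition 3 (Robust Kernel).** A compact set $K\subset\mathcal S_+$ is *strictly recurrent* if every $x\in K$ can be steered into $\operatorname{int}K$. The *robust kernel* $\mathcal R$ is the union of all strictly recurrent sets.

By compactness, finitely many input segments serve all points of such a set $K$. Concatenating them shows that $\mathcal R\subseteq\mathcal M$.

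**Remark 1.** Suppose that a $C^1$ CBF or a continuous DTCBF satisfies its constraint strictly and has a compact zero-superlevel set in $\mathcal S_+$. Then this set is strictly recurrent. In particular, $\mathcal R$ contains the set certified by every exactly feasible point of the bilevel problem in [9], whatever the parameterization.

## III. Synthesis in Continuous Time

### A. Problem Statement and Assumptions

**Problem 1 (Convex Synthesis).** Construct SDPs from $f$, $\mathcal S$ and $\mathbb U$ alone such that

1) every feasible point yields a CBF whose zero-superlevel set is controlled invariant and lies in $\mathcal S$;
2) the sets obtained from near-optimal points converge in volume to $\mathcal R$.

**Assumption 1.** The functions $f$ and $s_i$ are polynomial, and $\mathcal S$ is compact. The set $\mathbb U$ is compact, is defined by finitely many polynomial inequalities, and is the closure of its nonempty interior.

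**Assumption 2 (Accessibility).** At every point of $\mathcal S_+$, the Lie algebra generated by the vector fields $f(\cdot,u)$, $u\in\mathbb U$, spans $\mathbb R^n$.

Assumption 1 is in force throughout the paper. We do not assume convexity, a particular relative degree, or the existence of an equilibrium.

Fix an $n$-rectangle $\mathbb X\supseteq\mathcal S$, and let $\nu$ be the uniform probability measure on $\mathbb U$. Put $\omega:=\prod_i s_i$, scaled by a positive constant so that $\omega\le1$ on $\mathcal S$. Then $\omega>0$ on $\mathcal S_+$ and $\omega=0$ on $\mathcal S\setminus\mathcal S_+\supseteq\partial\mathcal S$.

### B. Optimization Framework

For a function $H(x,u)$, write $\overline H(x):=\int H(x,u)\,d\nu(u)$. Given $\kappa>0$, we consider the inequality
$$\omega(x)\Big(\nabla_xH(x,u)\cdot f(x,u)+\kappa\,\overline H(x)\Big)>H(x,u)\qquad\text{on }\mathcal S\times\mathbb U. \tag{3}$$
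It is linear in $H$ and contains no control policy.

**Theorem 1 (Safety).** Let $H$ be $C^1$ near $\mathcal S\times\mathbb U$ and satisfy (3). Then $b(x):=\max_{u\in\mathbb U}H(x,u)$ is a CBF with gain $\kappa$, and $\mathcal C:=\{x\in\mathcal S\mid b(x)\ge0\}$ is strictly recurrent. For all sufficiently short sampling periods, the sample-and-hold policy $u\in\arg\max H(x,\cdot)$ keeps $\mathcal C$ invariant, also between samples.

*Proof.* Where $\omega=0$, inequality (3) reads $H<0$. Hence $\mathcal C$ is a compact subset of $\mathcal S_+$.

Let $x\in\mathcal C$ and let $u$ maximize $H(x,\cdot)$. Since $\overline H(x)\le H(x,u)=b(x)$,
$$\nabla_xH(x,u)\cdot f(x,u)+\kappa H(x,u)>b(x)/\omega(x)\ge0. \tag{4}$$
As $b\ge H(\cdot,u)$ with equality at $x$, Definition 1 is satisfied.

The set of these pairs $(x,u)$ is compact. So there is a $\tau>0$, common to all of them, such that the solution from $x$ with constant input $u$ stays in $\mathcal S_+$ and keeps the left side of (4) positive on $[0,\tau]$. Therefore,
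$$b(x(t))\ge H(x(t),u)>e^{-\kappa t}b(x)\ge0,\qquad 0<t\le\tau.$$
Thus $x(t)\in\operatorname{int}\mathcal C$, which proves the remaining claims. ∎

To enlarge $\mathcal C$, we maximize a polynomial lower bound $w$ on its indicator function, adapting the volume objective of [5]. Over polynomials $H$ and $w$ of degree at most $d$, define
$$\begin{aligned}
\rho_d(\kappa):=\sup\ &\int_{\mathbb X}w\,dx\\
\text{s.t. }\ &\omega\,(\nabla_xH\cdot f+\kappa\overline H)-H-1/d\in Q_d(\mathcal S\times\mathbb U),\\
&\overline H-w\in Q_d(\mathcal S),\qquad 1-w\in Q_d(\mathbb X),\\
&-w\in Q_d(\mathbb X\cap\{s_i\le0\})\quad\text{for all }i,
\end{aligned} \tag{5}$$
with $\sup\emptyset:=-\infty$. The coefficients of $\overline H$ depend linearly on those of $H$ through the moments of $\nu$, so (5) is an SDP. Its feasible set grows with $d$.

Every feasible $H$ satisfies (3). If $w(x)>0$ at some $x\in\mathbb X$, then $x\in\mathcal S_+$ and $b(x)\ge\overline H(x)>0$. Consequently,
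$$\int_{\mathbb X}w\,dx\le\operatorname{vol}\mathcal C. \tag{6}$$

**Remark 2 (Safety Filter).** For a feasible point of (5), the left side of (4) is at least $1/d$. If $u$ is the maximizer at $x\in\mathcal C$, the proof of Theorem 1 applies to any input $v\in\mathbb U$ with
$$\nabla_xH(x,u)\cdot f(x,v)+\kappa b(x)\ge1/d.$$
This constraint is always feasible. For control-affine systems with polytopic $\mathbb U$, it gives the usual quadratic-program filter.

### C. Preliminaries

Let $\phi^u_t$ be the flow of $\omega f(\cdot,u)$. Zeros of $\omega$ are equilibria, so $\mathcal S$ and $\mathcal S_+$ are invariant, and the flow on $\mathcal S$ exists for all $t\in\mathbb R$ and $u\in\mathbb R^m$. In $\mathcal S_+$, its trajectories are those of (1) with constant input, up to a change of time.

Define
$$LH:=\omega\,\nabla_xH\cdot f,\qquad JG(x,u):=\int_0^\infty e^{-t}G(\phi_t^u(x),u)\,dt.$$
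Integration by parts gives $J(H-LH)=H$ for $C^1$ functions $H$. With $Z:=\mathcal S$, define $T:C(Z)\to C(Z)$ by
$$Tg(x):=\omega(x)\,\overline{Jg}(x)=\omega(x)\int_{\mathbb U}\int_0^\infty e^{-t}g(\phi_t^u(x))\,dt\,d\nu(u). \tag{7}$$
This operator has two properties.

- **(T1)** It is linear and positive, $\|T\|\le1$, and $Tg$ vanishes outside $\mathcal S_+$.
- **(T2)** If $g\ge0$ and $x$ can be steered into $\{g>0\}$, then $T^kg(x)>0$ for some $k\ge1$.

For (T2), let $k$ be the number of constant pieces of the steering input. Then $T^kg(x)$ integrates a continuous nonnegative function over $(\mathbb U\times[0,\infty))^k$, against a measure of full support. The integrand is positive at the point that describes the steering input.

We call $\psi\in C(Z)$ a *$\kappa$-subsolution* if $0\le\psi\le\kappa T\psi$. Sums and positive multiples of $\kappa$-subsolutions are $\kappa$-subsolutions, and so is $T\psi$. Put
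$$\mathcal R_\kappa:=\{x\mid\psi(x)>0\text{ for some $\kappa$-subsolution }\psi\}.$$
These sets are open, lie in $\mathcal S_+$, and increase with $\kappa$. On any compact subset of $\mathcal R_\kappa$, a finite sum gives one $\kappa$-subsolution that is positive throughout.

The *exceptional set* $E$ consists of the gains $\kappa>0$ for which some probability measure $\mu$ on $Z$ satisfies
$$\kappa\int Tg\,d\mu=\int g\,d\mu\qquad\text{for all }g\in C(Z). \tag{8}$$
Such a $\mu$ is a quasi-stationary distribution of the system driven by random inputs and killed with probability $1-\omega$ at each step.

**Lemma 1.** Let $T$ satisfy (T1) and (T2).

(i) There is a $g\in C(Z)$ with $\kappa Tg>g$ on $Z$ if and only if $\kappa\notin E$. For such a $g$, the function $g_+$ is a $\kappa$-subsolution.

(ii) Every strictly recurrent set lies in $\mathcal R_\kappa$ for all large $\kappa$.

(iii) If some power of $T$ is compact, then $E$ has finitely many elements in each bounded interval.

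*Proof.* (i) A measure satisfying (8) rules out such a $g$. Conversely, suppose that no such $g$ exists. Then the subspace $(\kappa T-I)C(Z)$ misses the open convex cone of strictly positive functions. By the Hahn–Banach theorem, some nonzero continuous functional vanishes on the subspace and is nonnegative on the cone. After normalization, it is a probability measure satisfying (8). The last claim follows from $\kappa Tg_+\ge\max(\kappa Tg,0)\ge g_+$.

(ii) Let $K$ be strictly recurrent and put $\varphi:=\operatorname{dist}(\cdot,\mathbb R^n\setminus K)$. By (T2), the open sets $\{T^k\varphi>0\}$, $k\ge1$, cover $K$. So there is an $N$ such that
$$\psi:=\sum_{k=1}^NT^k\varphi$$
is positive on $K$. Since $\varphi$ vanishes outside $K$, we have $\varphi\le c\psi$ for some $c>0$. Hence
$$\psi\le T\varphi+T\psi\le(c+1)T\psi,$$
and $K\subset\mathcal R_\kappa$ for $\kappa\ge c+1$.

(iii) Let $T^N$ be compact. By (8), each $\kappa\in E$ gives an eigenvalue $\kappa^{-N}$ of the compact adjoint of $T^N$. Such eigenvalues can accumulate only at zero. ∎

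**Lemma 2.** Let $\varrho\in L^1(\mathbb R^q)$, let $W$ be bounded and continuous on $\mathcal S\times\mathbb R^q$, and let $F$ be a $C^1$ map into $\mathbb R^n$ defined near $\mathcal S\times\mathbb R^q$. Suppose that, for each $x\in\mathcal S$ and almost every $a$ with $W(x,a)\varrho(a)\ne0$,
$$F(x,a)\in Z\qquad\text{and}\qquad\operatorname{rank}D_aF(x,a)=n.$$
Then $g\mapsto\int W(\cdot,a)\varrho(a)\,g(F(\cdot,a))\,da$ is a compact operator from $C(Z)$ to $C(\mathcal S)$.

*Proof.* For $\xi\in L^1(\mathbb R^q)$, let $\mu_x^\xi$ be the image of $\xi(a)\,da$ under $F(x,\cdot)$. Its total variation is at most $\|\xi\|_1$. By the Arzelà–Ascoli theorem, it suffices to show that $x\mapsto\mu_x^{W(x,\cdot)\varrho}$ is continuous in total variation at each $x_0\in\mathcal S$. Dominated convergence lets us replace $W(x,\cdot)\varrho$ by the fixed function $\xi_0:=W(x_0,\cdot)\varrho$.

The functions $\xi$ for which $x\mapsto\mu_x^\xi$ is continuous at $x_0$ form a closed subspace of $L^1$. Moreover, $\xi_0$ vanishes almost everywhere outside the open set $O$ on which $D_aF(x_0,\cdot)$ has rank $n$. By density and a partition of unity, it suffices to treat a continuous $\xi$ with compact support in a small neighborhood of a point $a_0\in O$.

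Choose a linear map $\Lambda:\mathbb R^q\to\mathbb R^{q-n}$ such that $(x,a)\mapsto(x,F(x,a),\Lambda a)$ is a diffeomorphism near $(x_0,a_0)$. By a change of variables, the image of $\xi\,da$ under $(F(x,\cdot),\Lambda)$ has a density. For $x$ near $x_0$, this density is jointly continuous in $x$ and its argument, and is supported in a fixed compact set. It is therefore continuous in $x$ in the $L^1$ norm. The claim follows because $\mu_x^\xi$ is its marginal. ∎

**Lemma 3.** Under Assumption 2, the $n$-th power of the operator (7) is compact.

*Proof.* For $a=(u_1,t_1,\dots,u_n,t_n)$, put $x_0:=x$ and $x_j:=\phi_{t_j}^{u_j}(x_{j-1})$. Then $T^n$ has the form in Lemma 2, where $F:=x_n$, $W:=\prod_{j<n}\omega(x_j)$, and $\varrho$ is the density of $(\nu\otimes e^{-t}dt)^{\otimes n}$ on $(\mathbb U\times[0,\infty))^n$.

If $x\notin\mathcal S_+$, then $W=0$. If $x\in\mathcal S_+$, then $F(x,\cdot)$ is real analytic on $\mathbb R^{n(m+1)}$. It therefore suffices to find one $a$ at which its Jacobian has rank $n$.

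We use Krener's induction [23]. Suppose that the Jacobian of $x_j$ has rank at least $j$ somewhere, where $0\le j<n$. Then some $j$-dimensional slice of the parameters is embedded onto a submanifold $Y\subset\mathcal S_+$. If all fields $f(\cdot,u)$ were tangent to $Y$, their brackets would be tangent too, contradicting Assumption 2. So $f(y,u)$ is not tangent to $Y$ for some $y\in Y$ and $u\in\mathbb U$. Taking $u_{j+1}=u$ and $t_{j+1}=0$ adds the column $\omega(y)f(y,u)$ to the Jacobian, whose rank is then at least $j+1$. ∎

### D. Convergence

We first describe the behavior of (5) at a fixed gain. This does not require accessibility.

**Theorem 2 (Fixed Gain).** Let $\kappa>0$.

(i) If $\kappa\in E$, then (3) has no $C^1$ solution.

(ii) If $\kappa\notin E$, then $\mathcal C\subset\mathcal R_\kappa$ for every solution of (3). For each compact $K\subset\mathcal R_\kappa$ and all large $d$, problem (5) has a feasible point with $\overline H>0$ on $K$. Moreover,
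$$\lim_{d\to\infty}\rho_d(\kappa)=\operatorname{vol}\mathcal R_\kappa.$$

*Proof.* *Step I (upper bound).* Let $H$ solve (3), that is, $H-LH<\kappa\omega\overline H$. For small $\epsilon>0$, the function $g:=\kappa\omega\overline H-\epsilon$ still satisfies $H-LH<g$. Applying $J$ gives $H<Jg$. Hence
$$\kappa Tg\ge\kappa\omega\overline H>g.$$
By Lemma 1(i), $\kappa\notin E$, which proves (i). Also, $g_+$ and $Tg_+$ are $\kappa$-subsolutions.

If $x\in\mathcal C$, then $Jg_+(x,u)>H(x,u)\ge0$ for some $u$. Since $\nu$ has full support and $\omega(x)>0$, it follows that $Tg_+(x)>0$. Thus $\mathcal C\subset\mathcal R_\kappa$, and (6) gives $\rho_d(\kappa)\le\operatorname{vol}\mathcal R_\kappa$.

*Step II (a continuous solution).* Let $\kappa\notin E$, let $K\subset\mathcal R_\kappa$ be compact, and fix $\delta\in(0,1)$. Choose a $\kappa$-subsolution $\psi$ that is positive on $K$, scaled so that $T\psi\ge1$ on $K$. Put $\chi:=\min(1,T\psi)$ and extend it by zero outside $\mathcal S$. Then $\chi$ is continuous, equals one on $K$, and vanishes outside $\mathcal S_+$. On $\mathcal S$, it satisfies $\chi\le\overline{J\psi}$.

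By Lemma 1(i), there is a $g_0$ with $\kappa Tg_0>g_0$. Scale it so that $\|g_0\|<\delta$. Then $g:=\psi+g_0$ satisfies
$$\kappa Tg>g\qquad\text{and}\qquad\overline{Jg}>\chi-\delta\qquad\text{on }\mathcal S. \tag{9}$$

*Step III (a polynomial solution).* The inequalities (9) persist under small uniform perturbations, so we may take $g$ to be a polynomial. For $\tau>0$, define
$$H_\tau(x,u):=\int_0^\tau e^{-t}g(\phi_t^u(x))\,dt.$$
This function is $C^1$ near $\mathcal S\times\mathbb U$. Differentiating along the flow gives
$$H_\tau-LH_\tau=g-e^{-\tau}g\circ\phi_\tau^u.$$
As $\tau\to\infty$, we obtain, uniformly on $\mathcal S\times\mathbb U$,
$$LH_\tau+\kappa\omega\overline{H_\tau}-H_\tau\to\kappa Tg-g,\qquad\overline{H_\tau}\to\overline{Jg}.$$
For large $\tau$, therefore, $H_\tau$ satisfies (3) and $\overline{H_\tau}>\chi-\delta$. Polynomials approximate $H_\tau$ together with its gradient on $\mathcal S\times\mathbb U$. So some polynomial $H$ has both properties. In particular, $\overline H>0$ on $K$.

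*Step IV (SOS certificates).* Choose a polynomial $w$ so close to $\chi-\delta$ on $\mathbb X$ that
$$w<\overline H\ \text{ on }\mathcal S,\qquad \chi-2\delta<w<\chi\ \text{ on }\mathbb X.$$
For small $\epsilon>0$, all polynomials constrained in (5), with $1/d$ replaced by $\epsilon$, are strictly positive on their respective sets. By Proposition 1, $(H,w)$ is feasible for all large $d$. Hence
$$\lim_{d\to\infty}\rho_d(\kappa)\ge\operatorname{vol}K-2\delta\operatorname{vol}\mathbb X.$$
Letting $\delta\to0$ and exhausting $\mathcal R_\kappa$ by compact sets completes the proof. ∎

We can now state the main result. Since $E$ is not known in advance, we try finitely many rational gains at each degree:
$$\rho_d^*:=\max\{\rho_d(j/l)\mid j,l\in\{1,\dots,d\}\}.$$

**Theorem 3 (Lossless Convex Synthesis).** Under Assumptions 1 and 2, the following hold.

(i) The set $E$ has finitely many elements in each bounded interval, and $\mathcal R_\kappa$ increases to $\mathcal R$ as $\kappa\to\infty$.

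(ii) A compact set $K\subset\mathcal S$ lies in $\mathcal R$ if and only if, for some $\kappa$, inequality (3) has a polynomial solution with $\overline H>0$ on $K$. In that case, every sufficiently large $\kappa\notin E$ works.

(iii) The values $\rho_d^*$ increase to $\operatorname{vol}\mathcal R$. For large $d$, let $\mathcal C_d$ be the set obtained from any feasible point of these programs with objective at least $\rho_d^*-1/d$. Then $\mathcal C_d$ is controlled invariant, $\mathcal C_d\subseteq\mathcal R$, and
$$\operatorname{vol}(\mathcal R\setminus\mathcal C_d)\to0.$$

*Proof.* (i) The statement about $E$ follows from Lemmas 1(iii) and 3. Lemma 1(ii) gives $\mathcal R\subseteq\bigcup_\kappa\mathcal R_\kappa$. For $\kappa\notin E$, Theorem 2 places each point of $\mathcal R_\kappa$ in a set $\mathcal C$, which is strictly recurrent by Theorem 1. So $\mathcal R_\kappa\subseteq\mathcal R$. This inclusion extends to all $\kappa$, because $\mathcal R_\kappa$ increases with $\kappa$ and the complement of $E$ is unbounded.

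(ii) Sufficiency is Theorem 1. Conversely, the sets $\mathcal R_\kappa$ are open and increase to $\mathcal R$, so a compact $K\subset\mathcal R$ lies in $\mathcal R_\kappa$ for all large $\kappa$. Theorem 2 then applies.

(iii) Theorem 1 and (6) give $\rho_d^*-1/d\le\operatorname{vol}\mathcal C_d\le\operatorname{vol}\mathcal R$ and $\rho_d^*\le\operatorname{vol}\mathcal R$. For every rational $\kappa\notin E$, Theorem 2 gives $\lim_d\rho_d^*\ge\operatorname{vol}\mathcal R_\kappa$. By (i), there are arbitrarily large such gains, and $\operatorname{vol}\mathcal R_\kappa\to\operatorname{vol}\mathcal R$. ∎

**Remark 3 (A Single Gain).** By (T2), every state that can be steered into $\mathcal R_\kappa$ belongs to $\mathcal R_\kappa$. Suppose that all of $\mathcal R$ can be steered into one strictly recurrent set, such as a small neighborhood of a stabilizable equilibrium. Then $\mathcal R_\kappa=\mathcal R$ for all large $\kappa$. In this case one SDP per degree suffices, and that set need not be known.

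### E. Regions of Attraction

Let $\Omega:=\{x\mid p(x)>0\}\subseteq\mathcal S_+$ be a target, with $p$ polynomial. Its *controlled region of attraction* $\mathcal A$ is the open set of states that can be steered into $\Omega$. It contains $\Omega$.

**Theorem 4 (Region of Attraction).** Fix any $\kappa\in(0,1)$, and impose the first constraint of (5) only on $(\mathcal S\cap\{p\le0\})\times\mathbb U$. Then every feasible point satisfies $\mathcal C\subseteq\mathcal A$, and the optimal values converge to $\operatorname{vol}\mathcal A$. Assumption 2 is not needed.

*Proof.* As before, $\mathcal C\subset\mathcal S_+$. For $x\in\mathcal C\setminus\Omega$ and a maximizer $u$, inequality (3) gives
$$\omega\,\nabla_xH\cdot f>(1-\kappa\omega)\,b\ge0.$$
By compactness, there are $\tau,\eta>0$ such that holding $u$ for time $\tau$ keeps the state in $\mathcal S_+$ and increases $b$ by at least $\eta$. Since $b$ is bounded, the sampled state reaches $\Omega$. Thus $\mathcal C\subseteq\mathcal A$, and (6) bounds the optimal values by $\operatorname{vol}\mathcal A$.

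Conversely, let $K\subset\mathcal A$ be compact. Since $\kappa\|T\|<1$, the series
$$\psi:=\sum_{k\ge0}(\kappa T)^kp_+$$
converges in $C(\mathcal S)$. It satisfies $\psi=\kappa T\psi$ outside $\Omega$, and $T\psi>0$ on $\mathcal A$ by (T2). Scale $\psi$ and define $\chi$ as in Step II above, and put $g:=\psi-\delta/2$. On $\mathcal S\setminus\Omega$,
$$\kappa Tg-g=(1-\kappa\omega)\,\delta/2>0.$$
So (9) holds, with its first inequality restricted to $\mathcal S\setminus\Omega$. Steps III and IV apply with the same restriction. ∎

## IV. Synthesis in Discrete Time

### A. Problem Statement and Assumptions

We now consider Problem 1 for the system (2), with DTCBFs in place of CBFs. The accessibility assumption takes the following form.

**Assumption 3.** There is an $N$ such that, for each $x_0\in\mathcal S_+$, the Jacobian $\partial x_N/\partial(u_0,\dots,u_{N-1})$ has rank $n$ for almost every sequence in $\mathbb U^N$ that keeps $x_1,\dots,x_{N-1}$ in $\mathcal S_+$.

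Since $f$ is polynomial, it is enough that, for each $x_0$, the rank equals $n$ at one input sequence.

### B. Optimization Framework and Convergence

Put $Ph(x):=\int h(f(x,u))\,d\nu(u)$. The counterpart of (3) is
$$\kappa\,\omega\,Ph>h\ \text{ on }\mathcal S,\qquad h<0\ \text{ on }\mathbb R^n\setminus\mathcal S_+. \tag{10}$$
Over polynomials $h$, $w$ and SOS polynomials $\sigma_i$, all of degree at most $d$, define
$$\begin{aligned}
\rho_d(\kappa):=\sup\ &\int_{\mathbb X}w\,dx\\
\text{s.t. }\ &\kappa\omega Ph-h-1/d\in Q_d(\mathcal S),\\
&\sigma_is_i-h-1/d\ \text{ is SOS for all }i,\\
&h-w\in Q_d(\mathbb X),\qquad1-w\in Q_d(\mathbb X).
\end{aligned} \tag{11}$$
This is an SDP, even when $f$ is nonlinear in $u$. Its feasible points satisfy (10) and (6), with $\mathcal C:=\{x\mid h(x)\ge0\}$.

Choose $Z:=[-\ell,\ell]^n$ containing $\mathbb X$ and $f(\mathcal S\times\mathbb U)$. Define $Tg:=\omega Pg$ on $\mathcal S$ and $Tg:=0$ on $Z\setminus\mathcal S$. Because $\omega$ vanishes on $\partial\mathcal S$, this operator maps $C(Z)$ into itself. It satisfies (T1) and (T2) for the same reasons as before. Define $E$ and $\mathcal R_\kappa$ using this operator.

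**Theorem 5.** (i) If $\kappa>1$ and $h$ is continuous and satisfies (10), then $(h,\gamma)$ is a DTCBF with $\gamma(r)=(1-1/\kappa)r$. The policy $\pi(x)\in\arg\max_{u\in\mathbb U}h(f(x,u))$ satisfies the DTCBF constraint.

(ii) Theorems 2 and 3 hold for (2), with (10), (11) and Assumption 3 in place of (3), (5) and Assumption 2, and with $h$ in place of $H$ and $\overline H$.

*Proof.* Let $h$ satisfy (10), for any $\kappa>0$. Then $\mathcal C$ is a compact subset of $\mathcal S_+$. For $x\in\mathcal C$,
$$h(f(x,\pi(x)))\ge Ph(x)>\frac{h(x)}{\kappa\omega(x)}\ge\frac{h(x)}\kappa\ge0. \tag{12}$$
This proves (i) and shows that $\mathcal C$ is strictly recurrent.

On $Z$, (10) gives $\kappa Th>h$. The same holds for $h+\epsilon$ when $\epsilon>0$ is small. By Lemma 1(i), $\kappa\notin E$ and $(h+\epsilon)_+$ is a $\kappa$-subsolution. Hence $\mathcal C\subset\mathcal R_\kappa$.

Conversely, let $\kappa\notin E$, let $K\subset\mathcal R_\kappa$ be compact, and let $\delta\in(0,1)$. Choose a $\kappa$-subsolution $\psi$ with $\psi\ge1$ on $K$, and put $\chi:=\min(1,\psi)$. Take $g_0$ as in Step II. Approximating $\psi+g_0$ gives a polynomial $g$ with
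$$\kappa Tg>g\qquad\text{and}\qquad g>\chi-\delta\qquad\text{on }Z. \tag{13}$$

It remains to obtain the global constraints in (11). By (13) and (T1), $g<0$ on $Z\cap\{s_i\le0\}$. So $c\,((s_i)_+)^2-g>0$ on $Z$ for large $c$. Let $\sigma_i$ be the square of a sufficiently accurate polynomial approximation of $\sqrt{c\,(s_i)_+}$. Then, for some $\epsilon>0$ and all $i$,
$$\sigma_is_i-g-\epsilon\ge0\qquad\text{on }Z.$$
Put $h:=g-\theta\Theta_r$. Since $0\le\Theta_r\le n+1$ on $Z$, we can fix $\theta>0$ such that $h$ satisfies (13) for every $r$. By Proposition 2, all $\sigma_is_i-h-\epsilon$ are SOS when $r$ is large. Step IV now applies, with $w<h$ on $\mathbb X$, and proves the counterpart of Theorem 2.

Finally, $T^N$ has the form in Lemma 2. Here $F:=x_N$, the weight $W$ is the product of the continuous functions $(\omega\mathbf 1_{\mathcal S})(x_j)$ for $j<N$, and $\varrho$ is the density of $\nu^{\otimes N}$. Assumption 3 supplies the rank condition. Since $T^Ng$ vanishes outside $\mathcal S$, the operator $T^N$ is compact on $C(Z)$. The proof of Theorem 3 then applies unchanged. ∎

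**Remark 4 (Prescribed $\gamma$).** By (12) and compactness, $h(f(x,\pi(x)))\ge c$ on $\mathcal C$ for some $c>0$. Hence $\min(h,c)$ has the same zero-superlevel set as $h$ and is a DTCBF for every $\gamma$ in Definition 2. This covers the setting of [9], where $\gamma$ is given.

## V. Recovering the Maximal Controlled Invariant Set

The sets $\mathcal R$ and $\mathcal M$ can differ. Under the following condition, the difference disappears after an arbitrarily small change of the constraints. The argument follows the continuity arguments for control sets in [24].

**Assumption 4.** There is an $N$ with the following property. Along any trajectory that stays in $\mathcal S_+$ on the time interval $[0,N)$, with inputs in $\operatorname{int}\mathbb U$, the linearized system can reach every state from the origin at time $N$. The set $\mathbb U$ is convex, with $0\in\operatorname{int}\mathbb U$. In continuous time, $f$ is also affine in $u$.

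In discrete time, Assumption 4 implies Assumption 3, because $\partial\mathbb U$ has measure zero. For $\epsilon\in[0,1)$, let $\mathcal M(\epsilon)$ and $\mathcal R(\epsilon)$ be the maximal controlled invariant set and the robust kernel for the constraints $s_i\ge\epsilon$ and $u\in(1-\epsilon)\mathbb U$.

**Theorem 6.** Suppose that Assumptions 1 and 4 hold, together with Assumption 2 in continuous time.

(i) For every $\epsilon\in(0,1)$, problem (5) or (11) has, for some $\kappa$ and $d$, a feasible point with $\mathcal M(\epsilon)\subseteq\mathcal C\subseteq\mathcal M(0)$.

(ii) For all but countably many $\epsilon\in[0,1)$, the hierarchy applied to the constraints at level $\epsilon$ satisfies $\operatorname{vol}(\mathcal M(\epsilon)\setminus\mathcal C_d)\to0$.

*Proof.* We claim that $\mathcal M(\epsilon)\subseteq\mathcal R(\epsilon')$ whenever $\epsilon>\epsilon'$. The set $\mathcal M(\epsilon)$ is compact. In continuous time, this uses convexity of the velocity sets [25].

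For $x\in\mathcal M(\epsilon)$, choose a trajectory that stays in $\mathcal M(\epsilon)$ with inputs in $(1-\epsilon)\mathbb U$. By Assumption 4, the derivative of the state at time $N$ with respect to the input is surjective, where inputs carry the supremum norm. By the implicit function theorem, every $y$ near $x$ can be brought to the same endpoint by a nearby input. For $y$ close enough, this input and its trajectory satisfy the constraints at level $\epsilon'$ strictly.

Thus some compact neighborhood $K$ of $\mathcal M(\epsilon)$ consists of states that can be brought into $\mathcal M(\epsilon)\subset\operatorname{int}K$ in this way. In continuous time, an $L^1$-close piecewise constant input still ends in $\operatorname{int}K$ and keeps the state constraints strict. So $K$ is strictly recurrent at level $\epsilon'$, which proves the claim.

Part (i) follows by taking $\epsilon'=0$ in the claim and applying Theorems 2, 3 and 5. For (ii), the claim gives
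$$\lim_{\epsilon\downarrow\epsilon'}\operatorname{vol}\mathcal M(\epsilon)\le\operatorname{vol}\mathcal R(\epsilon')\le\operatorname{vol}\mathcal M(\epsilon').$$
The outer terms agree for all but countably many $\epsilon'$, since $\operatorname{vol}\mathcal M(\cdot)$ is monotone. The tightened problems inherit accessibility: for Assumption 2, the span of the fields $f(\cdot,u)$ is unchanged by scaling $\mathbb U$. Theorem 3(iii) and its discrete-time counterpart complete the proof. ∎

## VI. Case Studies

### A. Polynomial System

The first case study of [9] is the Euler discretization, with step $0.1$, of
$$\dot x_1=x_2+\beta_1u_1,\qquad\dot x_2=x_1+\tfrac13x_1^3+x_2+\beta_2u_2,$$
where $\beta_1:=x_1^2+x_2+1$ and $\beta_2:=x_2^2+x_1+1$. The constraints are $|x|^2\le3$ and $\mathbb U=[-1.5,1.5]^2$.

The functions $\beta_1$ and $\beta_2$ have no common zero in $\mathcal S$, since such a zero would satisfy $x_1\le-1$ and hence $x_2\le-2$. The input fields $(\beta_1,0)$ and $(0,\beta_2)$ have Lie bracket $\pm(\beta_2,-\beta_1)$. These three fields span $\mathbb R^2$, so Assumption 2 holds.

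If Assumption 4 failed, some trajectory would have a nontrivial adjoint solution $\lambda$ with $\lambda_1\beta_1=\lambda_2\beta_2=0$ throughout. Then $\lambda$ is always parallel to a coordinate axis. In continuous time, the axis cannot change, by continuity. In discrete time, it cannot change because the diagonal entries of the state Jacobian, $1+0.2x_1u_1$ and $1.1+0.2x_2u_2$, are positive. This leaves two cases.

- If $\lambda_1\ne0$, then $\beta_1=0$ and $x_2\le-1$ along the trajectory. So $x_1$ decreases at a rate of at least one, which cannot continue for $3.5>2\sqrt3$ time units.
- If $\lambda_2\ne0$, then $\beta_2=0$ and $x_1\le-1$. The adjoint equation for $\lambda_1=0$ forces $u_2=-1-x_1^2\le-2$, which is not admissible.

Hence Assumption 4 holds, with $N=4$ in continuous time and $N=36$ in discrete time. Theorem 6 applies to both versions of the system.

### B. Linear System

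Consider $x^+=Ax+Bu$, with $(A,B)$ controllable, all eigenvalues of $A$ outside the closed unit disk, and $\mathbb U$ convex. Suppose that the set of sums $-\sum_{k\ge0}A^{-k-1}Bu_k$, with $u_k\in\mathbb U$, lies in $\mathcal S_+$. This set is then $\mathcal M$.

Draw the $u_k$ independently from $\nu$. By controllability, each block of $n$ consecutive terms has a bounded, compactly supported density. The sum therefore has a continuous density $\psi$. This density is log-concave, so it is positive on $\operatorname{int}\mathcal M$. Splitting off the first term gives $\psi=|\det A|\,P\psi$. Consequently, the programs (11) converge to $\operatorname{vol}\mathcal M$ for every fixed
$$\kappa\ge\frac{|\det A|}{\min_{\mathcal M}\omega},\qquad\kappa\notin E.$$

### C. A System That Is Not Accessible

Let $\dot x=x(1-x)$, independently of $u$, and let $s=\omega=\tfrac49(x+1)(2-x)$. Then $\mathcal R=(0,2)$. Averaging (3) over $u$ at the two equilibria gives
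$$\left(\tfrac89\kappa-1\right)\overline H(0)>0,\qquad\left(\tfrac89\kappa-1\right)\overline H(1)>0.$$
If $\mathcal C$ is nonempty, it contains the attracting point $1$, and (3) then gives $\overline H(1)>0$. It follows that $\overline H(0)>0$, so $0\in\mathcal C\subseteq\mathcal R$, which is a contradiction. Thus $\mathcal C$ is empty for every gain and every degree, and Assumption 2 cannot be omitted from Theorem 3.

## VII. Conclusion and Future Work

For accessible polynomial systems with input constraints, CBF synthesis reduces to a linear inequality, in both continuous and discrete time. Every solution is a valid certificate, and polynomial solutions recover the whole robust kernel. At a given gain, the only obstruction to feasibility is a quasi-stationary distribution of the randomly driven system. Accessibility confines this obstruction to a discrete set of gains.

Degree bounds remain open and would require quantitative control of $(\kappa T-I)^{-1}$. The numerical behavior of the programs at low degree and large gain also remains to be studied. With disturbances, imposing (3) for all disturbance values still certifies safety, but our convergence proof does not cover that case.
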